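\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prp}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\ii}{\mathrm i}
\newcommand{\lt}{\rightsquigarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}
\parskip 4pt

\title[Lotka-Volterra systems with the Painlev\'e property]
{Classification of the skew-symmetric Lotka-Volterra systems with the Painlev\'e property}
\author{Claude}
\date{Autonomous unpublished manuscript}

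\begin{abstract}
We determine, in every dimension, the skew-symmetric matrices whose Lotka-Volterra system has only meromorphic
solutions. They are characterized by four explicit conditions, which can be checked on the subsystems with four
species. We reduce the systems which satisfy these conditions to three types: systems of rank two, systems of round
graphs, and a new family, which contains weighted versions of the Bogoyavlenskij-Itoh systems and for which we
construct a $4\times4$ Lax equation with spectral parameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A real skew-symmetric matrix $A$ of size $n$ defines the Lotka-Volterra system
\begin{equation}\label{eq:LV}
  \dot x_i=x_i\sum_{j=1}^nA_{i,j}x_j\;,\qquad i\in\cI:=\{1,\dots,n\}\;,
\end{equation}
which is the Hamiltonian vector field of $H=x_1+\dots+x_n$ for the bracket $\{x_i,x_j\}=A_{i,j}x_ix_j$. The central
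problem about these systems is to decide which of them are integrable. The classical examples are the Bogoyavlenskij
lattices $\dot x_i=x_i\sum_{j=1}^k(x_{i+j}-x_{i-j})$, with indices modulo $n$, which for $n=2k+1$ are the
Bogoyavlenskij-Itoh systems \cite{Bog,Itoh}. Evripidou, Kassotakis and Vanhaecke deform the latter in \cite{EKV} and
identify the result with the dressing chain of Veselov and Shabat \cite{VS}. Many other integrable families have been
found, see \cite{Bog2,DEKV,EKV2,KMQ,PG,VG1,VG2}, most of them with $A_{i,j}\in\{0,\pm1\}$ or with additional linear
Darboux polynomials.

In the form which goes back to Kowalevski, the problem asks for the systems which have the \emph{Painlev\'e
property}: every solution extends to a meromorphic function on $\bbC$. It is the basic necessary condition for
algebraic integrability \cite{AMV}. For the periodic Toda lattices, Kowalevski's method leads to the affine root
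systems \cite{AM}. For \eqref{eq:LV} it was carried out when $n=3$ by Constandinides and Damianou \cite{CD}, by means
of Laurent series. We know of no classification for any $n\geq4$.

In this paper we solve Kowalevski's problem for all $n$ and all $A$. Denote the $i$-th row of $A$ by $v_i$. We draw an
arrow $i\to j$, of \emph{weight} $A_{i,j}$, when $A_{i,j}>0$, and we say that $a$ \emph{divides} $b$ when
$b\in a\bbZ$. We call $A$ \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(A1)] If $i\neq k$ are not adjacent and have a common neighbour $j$, then $A_{i,j}=A_{j,k}$ or $v_i=v_k$.
\item[(A2)] If $i\to j\to k\to i$, then the three weights are, in some order, proportional to $(1,1,1)$, $(1,1,2)$
  or $(1,2,3)$.
\item[(A3)] If $i\to k\to j$ and $i\to j$, then either $A_{i,j}$ equals one of $A_{i,k},A_{k,j}$ and divides the
  other, or $v_k$ lies on the segment $[v_i,v_j]$.
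\item[(A4)] If $i\to j\to k\to i$, then there is no $l$ with $A_{i,l}=A_{j,l}=A_{k,l}\neq0$.
\end{enumerate}
Our main result, Theorem \ref{thm:main}, is that \emph{the system \eqref{eq:LV} has the Painlev\'e property if and
only if $A$ is admissible}, and that all other systems have multivalued solutions. In particular, the Painlev\'e
property holds as soon as it holds for the subsystems with at most four species. For $n=3$ we recover the list of
\cite{CD}.

The necessity of the conditions is a short computation of monodromy. Their sufficiency is a global statement, which we
prove by finding the structure of the admissible matrices. We use two reductions, each of which removes species at the
cost of quadratures. An admissible matrix which cannot be reduced has rank two, or it is a multiple of the matrix of a
round graph, or it belongs to a third family, in which the weights $1$ and $2$ both occur. The round graphs include
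those of the Bogoyavlenskij lattices. The third family appears to be new. Typical examples are obtained from a
Bogoyavlenskij-Itoh system by cutting the cycle of indices into intervals and doubling all interactions inside each
interval. We solve the systems of the last two types by Lax equations and Birkhoff factorization.

We do not classify the Liouville integrable systems. That is a different problem: a system of rank two is Liouville
integrable on the positive orthant whatever its weights are.

The paper is organized in the following way. Section \ref{sec:nec} shows that the conditions are necessary. The two
reductions are constructed in Section \ref{sec:red}, and the matrices to which they do not apply are determined in
Section \ref{sec:irr}. In Section \ref{sec:lax} we integrate the corresponding systems and prove the main theorem. The
last section explains where the Bogoyavlenskij-Itoh systems and their deformations appear in the classification.

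\section{Admissible matrices and multivalued solutions}\label{sec:nec}

In this section we fix our notation and prove that the conditions are necessary. Time and the variables $x_i$ are
complex. For $\cJ\subset\cI$, putting $x_i=0$ for $i\notin\cJ$ gives the \emph{subsystem} with matrix
$A_\cJ=(A_{i,j})_{i,j\in\cJ}$. Admissibility passes to these submatrices and to the non-zero multiples of $A$.
Following \cite{EKV2}, two distinct indices with the same row are called \emph{clones}. When $A_{i,j}\neq0$ we put
\begin{equation*}
  m_{i,j}(k):=\frac{A_{k,i}-A_{k,j}}{A_{i,j}}\;,\qquad k\in\cI\;.
\end{equation*}
This is a linear function of $v_k$, with value $-1$ at $v_i$ and $v_j$.

\begin{lem}\label{lem:int}
If $A$ is admissible, then $m_{i,j}(k)\in\bbZ$. If moreover $m_{i,j}(k)=-1$, then $v_k$ lies on the line through $v_i$
and $v_j$.
\end{lem}
\begin{proof}
Let $k\neq i,j$. We have $m_{i,j}(k)+1=\Sigma/A_{i,j}$, where $\Sigma=A_{i,j}+A_{j,k}+A_{k,i}$. If two of these terms
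vanish, the quotient is $1$. If one vanishes, then by (A1) the quotient is $2$, or it is $0$ and $k$ is a clone of $i$
or $j$. For a cyclic triangle it is a positive integer by (A2). For a transitive triangle, $|\Sigma|$ is the largest
weight in the first case of (A3), and $\Sigma=0$ in the second.
\end{proof}

A solution is called \emph{multivalued} if it changes under analytic continuation along some closed path.

\begin{prp}\label{prp:nec}
If \eqref{eq:LV} has no multivalued solution, then $A$ is admissible.
\end{prp}
\begin{proof}
We use Lyapunov's method of variational equations. Let $i,j,k$ be distinct, with $A_{i,j}\neq0$, and put
$a=A_{k,j}/A_{i,j}$ and $b=A_{i,k}/A_{i,j}$. We claim that
\begin{equation}\label{eq:tri}
  a+b\in\bbZ_{\leq0}\;,\quad\hbox{or}\quad a,b\in\bbZ_{>0}\;,\quad\hbox{or}\quad
  a+b=1\hbox{ and }v_k=av_i+bv_j\;.
\end{equation}
We may assume that $A_{i,j}=1$. Consider the solution $x_i=s$, $x_j=1-s$, where $s=1/(1+e^{-t})$ and the other variables
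are zero, and let $\gamma$ be a loop around the pole $\pi\ii$. The variation of $x_k$ along this solution is
proportional to $s^a(1-s)^b$. It is single-valued, so $a+b\in\bbZ$.

For nearby solutions put $I_l=\oint_\gamma x_l\,dt$. We have $\sum I_l=0$, because $H$ is constant. When no variable
vanishes, the components of $\sum I_lv_l$ are $-\oint_\gamma d\log x_r\in2\pi\ii\bbZ$, so this vector does not depend on
the initial condition. Differentiating both relations with respect to the initial value of $x_k$ gives
\begin{equation*}
  I_i'+I_j'+I_k'=0\;,\qquad I_i'v_i+I_j'v_j+I_k'v_k=0\;.
\end{equation*}
If $I_k'\neq0$, we are in the third case of \eqref{eq:tri}. Now $I_k'$ is a non-zero multiple of the residue of
$s^{a-1}(1-s)^{b-1}ds$ at infinity. For $a+b\geq1$ it is therefore a non-zero multiple of $\binom{b-1}{a+b-1}$, which
vanishes only if $a$ and $b$ are positive integers. This proves \eqref{eq:tri}.

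In the situation of (A1) we have $b=0\neq a$, so $v_k=v_i$ or $a$ is a negative integer. The same holds for $1/a$, which
gives (A1). In a cyclic triangle each weight divides the sum of the three. The quotients have inverses which add up to
$1$, so they are $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$, which gives (A2). In the situation of (A3) we have $a,b>0$. If $v_k$
is not on the segment, then $a$ and $b$ are integers, and \eqref{eq:tri} for the other two pairs says that $b$ divides
$a-1$ and $a$ divides $b-1$. Hence $\min(a,b)=1$, which gives (A3).

Suppose finally that $1\to2\to3\to1$ and $A_{1,4}=A_{2,4}=A_{3,4}=c\neq0$. This subsystem has the solutions
\begin{equation*}
  (x_1,x_2,x_3)=\frac sc\;\xi\Bigl(\frac1c\int_0^ts\,dt\Bigr)\;,\qquad x_4=\frac{1-s}c\;,
\end{equation*}
where $\xi$ is any solution of the subsystem $\{1,2,3\}$ with $\xi_1+\xi_2+\xi_3=1$. On this plane there is an
equilibrium, proportional to $(A_{2,3},A_{3,1},A_{1,2})$, with eigenvalues $\pm\ii\omega$, where $\omega>0$. Along
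$\gamma$ the argument of $\xi$ increases by $2\pi\ii/c$. The linearized monodromy therefore has the eigenvalues
$e^{\pm2\pi\omega/c}\neq1$, a contradiction.
\end{proof}

\section{Meromorphic flows and two reductions}\label{sec:red}

We construct in this section two ways of deducing the Painlev\'e property of a system from that of a subsystem. The
first lemma allows us to consider only generic initial conditions, which we will do without further mention.

\begin{lem}\label{lem:ext}
Suppose that the solutions of a polynomial vector field on $\bbC^n$ are meromorphic on $\bbC$ for a non-empty open set
of initial conditions. Then its flow is meromorphic on $\bbC\times\bbC^n$, and all its solutions are meromorphic.
\end{lem}
\begin{proof}
Rothstein's theorem \cite{Roth} states that a holomorphic function on the product of a disc and a polydisc $B$, which
extends meromorphically to a larger disc $D$ for each fixed point of $B$, is meromorphic on $D\times B$. Hence the flow
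is meromorphic on $\bbC\times B$ for some polydisc $B$. It is also holomorphic on $\{|t|<\delta\}\times B'$ for every
larger concentric polydisc $B'$ and small $\delta$. The envelope of holomorphy of the union of these two domains is
$\bbC\times B'$, and meromorphic functions extend to the envelope of holomorphy \cite{KS}. No line $\bbC\times\{x\}$
lies in the polar set, because the flow is holomorphic at $t=0$.
\end{proof}

\begin{lem}\label{lem:exp}
Let $A$ be admissible and suppose that the subsystem $\cJ$ has the Painlev\'e property. For every solution $y$ of this
subsystem and every $l\in\cI$, the function $\exp\int_0^t\sum_{k\in\cJ}A_{l,k}y_k\,dt$ is meromorphic on $\bbC$.
\end{lem}
\begin{proof}
Let $\phi(t,x)$ be the flow of the subsystem, and let $Z$ be the union of the divisors of zeros and poles of the
functions $\phi_k/x_k$. It does not meet $t=0$, so it contains no line $\bbC\times\{x\}$. Consequently, outside an
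analytic set $Z'$ of codimension two, $Z$ is locally a graph $t=\theta(x)$, on which no $x_k$ vanishes and along which
\begin{equation*}
  \phi_k=\tau^{n_k}\bigl(c_k(x)+O(\tau)\bigr)\;,\qquad \tau=t-\theta(x)\;,\quad c_k\neq0\;.
\end{equation*}
The matrix $J=(\partial\log\phi_k/\partial\log x_r)$ has the form $J_0+\tau^{-1}J_1$, where $J_0,J_1$ are holomorphic,
$J_1$ has rank at most one, and $J_0=(\partial\log c_k/\partial\log x_r)$ at $\tau=0$. Since \eqref{eq:LV} is divergence
free in logarithmic coordinates, $\det J=1$. This has two consequences. First, $J^{-1}$ has at most a simple pole, and
hence so has $\phi$, because the conservation of $H$ gives $\sum_k\phi_kJ_{k,r}=x_r$. Second, the map $x\mapsto c(x)$
has corank at most two, since otherwise $\det J=O(\tau)$.

Suppose that $S=\{k\mid n_k=-1\}$ is not empty. Taking residues of $\dot\phi_k/\phi_k$ we find
$A_Sc_S=-(1,\dots,1)^T$. By the bound on the corank, $A_S$ has rank two. As its image contains $(1,\dots,1)^T$, we can
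write $A_{k,r}=s_r-s_k$ on $S$, and then $\sum_Sc_k=0$ and $\sum_Ss_kc_k=-1$. Choose $i,j\in S$ with $s_i\neq s_j$. By
Lemma \ref{lem:int}, $v_k=v_i+(s_k-s_i)(v_j-v_i)/A_{i,j}$ for all $k\in S$. The residue of $\sum_kA_{l,k}\phi_k$ is
therefore $m_{i,j}(l)$, which is an integer.

Almost every line $\bbC\times\{x\}$ avoids $Z'$. Thus $\exp\int_0^t\sum_kA_{l,k}\phi_k\,dt$ is independent of the path
for almost all $x$, and by continuity for all $x$. It is holomorphic outside $Z$ and meromorphic outside $Z'$, hence
meromorphic everywhere by Levi's extension theorem.
\end{proof}

A subset $M\subset\cI$ is a \emph{module} if, for each $l\notin M$, the entry $A_{k,l}$ does not depend on $k\in M$. It
is \emph{proper} if $2\leq|M|<n$. It is \emph{linear} if $|M|\geq2$ and $A_{k,r}=s_r-s_k$ on $M$ for some numbers $s_k$;
here $M=\cI$ is allowed. A pair of clones is a linear module. The contraction of modules is a known tool for
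constructing first integrals \cite{EKV2,KMQ,PG,VG1}.

A \emph{cell} consists of five indices, written $(1,2,3;4,5)$ after renumbering, whose submatrix is
\begin{equation}\label{eq:cell}
  \begin{pmatrix}
  0&w&w&c&c-w\\ -w&0&w&c&c\\ -w&-w&0&c+w&c\\ -c&-c&-c-w&0&w\\ w-c&-c&-c&-w&0
  \end{pmatrix},\qquad w\neq0\;,
\end{equation}
and such that $A_{1,l}=A_{2,l}=A_{3,l}$ and $A_{4,l}=A_{5,l}$ for all other indices $l$. We also allow \emph{short}
cells $(1,2;4,5)$, defined in the same way with the index $3$ deleted. Short cells were suggested by the braid move
for products of elementary matrices \cite{Lus}.

\begin{prp}\label{prp:red}
Let $A$ be admissible and suppose that it has a linear module or a cell. If all smaller subsystems have the Painlev\'e
property, then so has \eqref{eq:LV}.
\end{prp}
\begin{proof}
Let $M$ be a linear module and $p\in M$. The functions $y_p=\sum_{k\in M}x_k$ and $y_l=x_l$, for $l\notin M$, solve the
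subsystem $\cJ=(\cI\setminus M)\cup\{p\}$. For $k\in M$,
\begin{equation*}
  \frac d{dt}\log\frac{x_k}{x_p}=A_{k,p}\,y_p=\sum_{l\in\cJ}(A_{k,l}-A_{p,l})y_l\;.
\end{equation*}
By Lemma \ref{lem:exp} the ratios $x_k/x_p$ are meromorphic. So is $y_p$, and hence so are all $x_k$.

Consider now a cell, with $w=1$; for a short cell put $x_3=0$. Let $P=x_1+x_2+x_3$, $Q=x_4+x_5$, $\Delta=x_1x_5$ and
$\Delta'=x_3x_4$. With $\alpha=cQ+\sum_{l>5}A_{1,l}x_l$ and $\beta=-cP+\sum_{l>5}A_{4,l}x_l$ we have
\begin{gather*}
  \dot P=\alpha P+\Delta'-\Delta\;,\qquad \dot Q=\beta Q-\Delta'+\Delta\;,\\
  \dot\Delta=\Delta(\alpha+\beta+P-Q)\;,\qquad \dot\Delta'=\Delta'(\alpha+\beta-P+Q)\;.
\end{gather*}
Together with the equations for the $x_l$ with $l>5$, this is a closed system. Its generic initial conditions are also
attained with $x_2=0$: one solves $\Delta/x_1+\Delta'/(P-x_1)=Q$, or takes $x_1=P$ for a short cell. So there is a
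meromorphic solution $y$, with $y_2=0$, which gives the same $P,Q,\Delta,\Delta'$ and the same variables outside the
cell. It remains to solve the Riccati equation
\begin{equation*}
  \dot x_1=x_1(\alpha+P-x_1)-\Delta\;.
\end{equation*}
One solution is $y_1$. Using $\dot y_5=y_5(\beta+y_1-y_4)$ and $\Delta'-\Delta=Py_4-Qy_1$, one checks that
$\tilde y=Py_5/Q$ is another one, generically different from $y_1$. It follows that
\begin{equation*}
  \frac d{dt}\log\frac{(\tilde y-y_1)(x_1-y_1)}{x_1-\tilde y}=\alpha+P-2y_1=\sum_kA_{2,k}y_k\;.
\end{equation*}
By Lemma \ref{lem:exp}, $x_1$ is meromorphic. So are then $x_5=\Delta/x_1$, $x_4$, $x_3=\Delta'/x_4$ and $x_2$.
\end{proof}

We call $A$ \emph{irreducible} if $n\geq2$, its graph is connected, and it has no linear module and no cell.

\section{The irreducible admissible matrices}\label{sec:irr}

We now determine the structure of the irreducible admissible matrices. An oriented graph is \emph{round} if its vertices
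can be placed on a circle in such a way that $i\to j$ implies $i\to k\to j$ for every $k$ which lies \emph{between} $i$
and $j$, meaning that $k$ is met when going forward from $i$ to $j$. In that case, conversely, $i\to k\to j$ and
$i\to j$ imply that $k$ lies between $i$ and $j$. By a theorem of Bang-Jensen \cite{BJ} (see also \cite{Huang}), a
connected oriented graph is round if the out-neighbours of each vertex form a transitive tournament, and likewise its
in-neighbours.

An index $k$ is called \emph{inner} if $v_k$ is an interior point of a segment $[v_i,v_j]$ with $A_{i,j}\neq0$. The
other indices are the \emph{corners}, and their submatrix is denoted by $A^c$. A \emph{side} is a pair $(i,j)$ of
corners, with $i\to j$ and with no corner between $i$ and $j$. It is \emph{subdivided} if $[v_i,v_j]$ contains the row
of an inner index.

\begin{lem}\label{lem:round}
Let $A$ be admissible and connected, without clones, with $n\geq2$.
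\begin{enumerate}
\item The graph of $A$ is round, and every inner index lies on the segment of a side.
\item If $i\to j$ are corners, then $A_{i,j}$ is the smallest weight of the sides from $i$ to $j$, and it divides all
  these weights.
\item Let the side $(i,j)$ be subdivided by $\mu$ and let $k$ be a corner with $A_{i,k}A_{j,k}>0$. Then
  $A_{i,k}=A_{j,k}$, and this number divides $A_{i,\mu}$ and $A_{\mu,j}$. In particular $|A_{i,k}|\leq A_{i,j}/2$.
\end{enumerate}
\end{lem}
\begin{proof}
By (A1), any two out-neighbours of an index $l$ are adjacent. Suppose that three of them form a cycle
$i\to j\to k\to i$. Then $v_i\notin[v_l,v_j]$, because $A_{i,k}<0$ while $A_{l,k},A_{j,k}>0$. Hence
$A_{l,j}\leq A_{l,i}$ by (A3). Going around the cycle gives $A_{l,i}=A_{l,j}=A_{l,k}$, contrary to (A4). The same
argument applies to in-neighbours, so the graph is round.

Let $k$ be inner. The indices whose rows lie on the line of the corresponding segment are pairwise adjacent. Let
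$i\to j$ be the two extreme ones, so that $A_{i,j}=A_{i,k}+A_{k,j}$. If some $l$ between $k$ and $j$ were not on the
line, (A3) would give $A_{i,j}\leq A_{i,l}\leq A_{i,k}$, which is false. The same holds between $i$ and $k$. Thus the
indices on the line form the interval from $i$ to $j$. If $j$ were inner on a second line, that line would contain $j$
and its predecessor, and so would coincide with the first. Hence $j$, and similarly $i$, is a corner. This proves (1).

For three corners only the first case of (A3) occurs, which gives (2) by induction. In (3) we may assume that
$i\to k$ and $j\to k$. As $v_k$ is not on the line through $v_i$ and $v_j$, the first case of (A3) shows that $A_{i,k}$
divides $A_{i,\mu}<A_{i,j}$. Applied to $i,j,k$, it then shows that $A_{i,k}=A_{j,k}$ divides $A_{i,j}$.
\end{proof}

By (1), the matrix $A^c$ is connected, has no clones, and has the same rank as $A$.

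\begin{lem}\label{lem:corners}
If $A$ is admissible and irreducible, then $A^c$ has no proper module and no cell.
\end{lem}
\begin{proof}
Let $A$ first be as in Lemma \ref{lem:round}, and let $M$ be a proper module of $A^c$. A subdivided side $(i,j)$ has
both ends or no end in $M$. Indeed, if for example $j,j'\in M$ and $i\notin M$, then $A_{i,j'}=A_{i,j}$ and $j\to j'$,
contrary to (3). Adding to $M$ the inner indices of the sides in $M$ therefore gives a proper module of $A$.

Suppose that the irreducible matrix $A$ has a proper module, and take a minimal one, $M$. By connectedness it consists
of out-neighbours or of in-neighbours of some index, so it is a transitive tournament. By minimality $A_M$ has no proper
module, and hence neither has $(A_M)^c$. But by (2) a side of largest weight is a module of $(A_M)^c$. So $A_M$ has only
two corners and $M$ is linear, a contradiction.

Suppose that $A^c$ has a cell. The map $(m_{1,2},m_{4,5},m_{2,3})$ vanishes at the corners outside the cell, and at
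$1,\dots,5$ it takes the values
\begin{equation*}
  (-1,1,0)\;,\quad(-1,0,-1)\;,\quad(0,1,-1)\;,\quad(0,-1,1)\;,\quad(1,-1,0)\;.
\end{equation*}
For a short cell we omit the third point and the third coordinate. In both cases, a segment whose ends are among these
points and $0$ has no interior lattice point other than $0$. By Lemma \ref{lem:int} the map vanishes at all inner
indices. So the cell is a cell of $A$, a contradiction.
\end{proof}

For the rest of this section $A$ is admissible, irreducible and of rank at least four, so it has at least four corners.
We scale it so that the smallest weight of a side is $1$, and we denote the largest one by $W$.

Given a side $(i,j)$, the \emph{profile} of another corner $k$ is $(\alpha_k,\beta_k):=(A_{j,k},A_{k,i})$. We list these
corners going forward from $j$ to $i$. Those with $\alpha_k>0$ form an initial segment, which begins with those for
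which $\beta_k<0$, and along which each $\alpha_k$ divides the previous one. Symmetrically, those with $\beta_k>0$ form
a final segment, which ends with those for which $\alpha_k<0$, and along which each $\beta_k$ divides the next one. If
$k$ precedes $l$, then (A3) gives
\begin{equation}\label{eq:drop}
  \alpha_k>\alpha_l>0\ \Longrightarrow\ A_{k,l}=\alpha_l\;,\qquad
  0<\beta_k<\beta_l\ \Longrightarrow\ A_{k,l}=\beta_k\;.
\end{equation}
When $i,j,k,l$ are the only corners, the Pfaffian of $A^c$ is
\begin{equation}\label{eq:pf}
  A_{i,j}A_{k,l}+\beta_k\alpha_l-\alpha_k\beta_l\;,
\end{equation}
and it is not zero. Replacing $A$ by $-A$ reverses the list and exchanges $\alpha$ and $\beta$.

\begin{lem}\label{lem:W}
All sides have weight $1$ or $2$. Suppose that $W=2$, and call \emph{arcs} the classes of corners which are connected
by sides of weight $2$. There are at least two arcs. The entries inside an arc are even, and those between different
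arcs are $0$ or $\pm1$. If an arc has more than one element, then each of its elements is adjacent to all corners outside
the arc.
\end{lem}
\begin{proof}
Let $W>1$ and define the arcs by means of the sides of weight $W$. By Lemma \ref{lem:int}, the rows of an arc are
congruent modulo $W$. So the entries inside an arc are multiples of $W$, and a side of weight $1$ joins two different
arcs. By Lemma \ref{lem:round}(2), the entries between different arcs are smaller than $W$ in absolute value.

An arc with more than one element is not a module. So it contains a side $(i,j)$ such that $A_{i,k}\neq A_{j,k}$ for some
corner $k$ outside the arc. These two entries are congruent, hence of opposite signs, and therefore $j\to k\to i$ with
$\alpha_k+\beta_k=W$. The three arrows of this triangle go around the whole circle. By Lemma \ref{lem:round}(2) their
smallest weight is $1$, and by (A2) we get $W\in\{2,3\}$, all weights being integers. Moreover, every corner outside the
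arc is adjacent to $i$ or to $j$, and hence, by the congruence, to the whole arc.

It remains to exclude $W=3$. We may assume that $k$ has profile $(1,2)$. Every profile has a sum which is divisible by
$3$, and $\pm(2,-2)$ violates (A3). The corners after $k$ have $\beta=2$, so their profile is $(1,2)$. A corner $l$
before $k$ has $\alpha_l>0$. Its profile is not $(3,3)$, since $3$ does not divide $\beta_k$. It is not $(3,0)$, since
then $A_{l,k}=1\neq A_{k,i}$ would violate (A1). By \eqref{eq:drop}, the corners of profile $(3,-3)$ form a module together
with $j$, so there are none. We are left with the set $K$ of corners of profile $(1,2)$, and with at most one of the
profiles $(2,1)$ and $(1,-1)$.

If $(2,1)$ occurs, both classes are modules by \eqref{eq:drop}. So there are four corners, and \eqref{eq:pf} vanishes.
Otherwise let $r$ have profile $(1,-1)$. For $k\in K$, condition (A2) for $i,r,k$ gives $A_{r,k}\in\{1,3\}$. The weights
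inside $K$ are $2$. If $|K|\geq2$, then (A3) excludes the value $3$ and $K$ is a module; so $K=\{k\}$. By (A3), we have
$A_{r,r'}=1$ whenever $A_{r,k}=1$ and $A_{r',k}=3$. The corners $r$ with a given value of $A_{r,k}$ thus form a module,
and each value occurs at most once. If $A_{r,k}=3$ occurs, then $(i,j;r,k)$ is a cell. If not, there are four corners and
\eqref{eq:pf} vanishes. Each case is a contradiction.
\end{proof}

\begin{lem}\label{lem:sub}
Let $(i,j)$ be a subdivided side. Then $A_{i,j}=2$ and the only inner index of the side is its midpoint. Exactly one
corner $k$ has profile $(1,1)$. Every other corner $l\neq i,j$ has profile $\pm(1,-1)$ and satisfies $A_{k,l}=\pm1$. In
particular, $\{i,j\}$ and $\{k\}$ are arcs.
\end{lem}
\begin{proof}
Let $w=A_{i,j}$ and let $\mu$ subdivide the side. If $k,l$ are two other corners which are adjacent, then $m_{k,l}$ takes
integer values at $i,\mu,j$, so that
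\begin{equation}\label{eq:diff}
  m_{k,l}(i)-m_{k,l}(j)=\frac{\alpha_l+\beta_l-\alpha_k-\beta_k}{A_{k,l}}\in\bbZ\setminus\{\pm1\}\;.
\end{equation}
The profile $(0,0)$ does not occur. Otherwise some corner $k$ with this profile is adjacent to a corner $l$ with non-zero
profile. When $w=2$, the corners of profile $(0,0)$ belong to the arc of $i$ and $j$ by Lemma \ref{lem:W}, and we can
choose $l$ in this arc as well. By (A1), each of $A_{i,l},A_{\mu,l},A_{j,l}$ is $0$ or $A_{l,k}$. The middle one is a
strict convex combination of the other two, so all three are equal. They are non-zero multiples of $w$, contrary to
Lemma \ref{lem:round}(3).

\emph{Suppose that $w=1$.} By (A1), (A2) and Lemma \ref{lem:round}(3), the possible profiles are $(1,0)$, $(2,1)$,
$(1,1)$, $(1,2)$ and $(0,1)$. At least two of them occur, since there is no proper module. A corner of profile $(1,1)$ is
adjacent to all corners, so \eqref{eq:diff} excludes it. In view of the ordering of the profiles, there are exactly two
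classes: $K$, with profile $(1,0)$ or $(2,1)$, followed by $L$, with profile $(0,1)$ or $(1,2)$. Let $k\in K$ and
$l\in L$. Up to the sign of $A$ there are three cases.

For $(2,1)$ and $(0,1)$, condition (A1) gives $A_{k,l}=2$. Both classes are modules, so there are four corners, and
\eqref{eq:pf} vanishes. For $(2,1)$ and $(1,2)$ we have $A_{k,l}=1$ by \eqref{eq:drop}. Again there are four corners, and
$(j,k;l,i)$ is a cell.

For $(1,0)$ and $(0,1)$, no other arrow between corners passes over the side $(i,j)$, and this side belongs to no cyclic
triangle. So $A^c$ has no cyclic triangle, and $W=1$ by the proof of Lemma \ref{lem:W}. By roundness,
$A_{k,l}\in\{0,1\}$, and the lists $K$ and $L$ can be shuffled into one word in such a way that $k\to l$ exactly when $l$
stands before $k$. Two successive letters of the same class would form a module, so the word alternates. Four successive
letters $a,b,a',b'$ would form the cell $(b,b';a,a')$. The words $kl$, $klk'$ and $lkl'$ give the cells $(j,k;l,i)$,
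$(j,k,k';l,i)$ and $(l,l',i;j,k)$. For the word $lk$, \eqref{eq:pf} vanishes. So $w=1$ is impossible.

\emph{Suppose that $w=2$.} The profile $(2,2)$ would force all sides to have weight $2$. The remaining possibilities are,
in their order,
\begin{equation*}
  (1,-1)\hbox{ or }(2,0)\;,\qquad(1,1)\;,\qquad(0,2)\hbox{ or }(-1,1)\;,
\end{equation*}
where each ``or'' is exclusive. Let $k$ precede $l$, with different profiles. If one of the profiles is $(1,1)$, then
$A_{k,l}=1$ by \eqref{eq:drop} or \eqref{eq:diff}. If they are $(2,0)$ and $(-1,1)$, then $l\to j\to k$ with different
weights, so $k$ and $l$ are adjacent. Roundness excludes $l\to k$, and $A_{k,l}=1$ by (A2). The same holds for $(1,-1)$
and $(0,2)$. If they are $(2,0)$ and $(0,2)$, then $A_{k,l}=0$: roundness excludes $l\to k$, while $k\to l$ would have
weight $2$ by (A1), and so would all sides.

Consequently, if $(2,0)$ or $(0,2)$ occurs, every class is a module and has at most one element. If both occur, at $k$ and
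$l$, then $(j,k;l,i)$ is a cell. If only one occurs, say $(2,0)$, then $A^c$ is a principal submatrix of the matrix of
determinants of the vectors $(-1,-1)$, $(1,-1)$, $(1,1)$, $(0,1)$, $(-1,0)$, which has rank two. So neither occurs. The
corners of profile $(1,1)$ form a module, which is not empty because $\{i,j\}$ is not a module. So there is exactly one.
Finally, Lemma \ref{lem:round}(3), applied to a fourth corner, gives $A_{i,\mu}=A_{\mu,j}=1$.
\end{proof}

When $W=1$ there are thus no inner indices, and $A$ is the matrix of a round graph, with entries $0,\pm1$. To describe
the case $W=2$ we use \emph{signed posets}: finite posets with signs $\e_i=\pm1$, in which elements of equal sign are
comparable. The matrix of a signed poset is the skew-symmetric matrix with entries $\e_i\e_j$ for $i\prec j$, and $0$ for
incomparable elements.

\begin{lem}\label{lem:poset}
The matrix of a signed poset is the matrix of a round graph. Conversely, a round graph with a vertex which is adjacent to
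all others comes from a signed poset, with this vertex as smallest element. In both cases the circle consists of the
positive elements in increasing order, followed by the negative elements in increasing order.
\end{lem}
\begin{proof}
Consider two chains, together with comparisons between them. The resulting relation is transitive exactly when, for each
element $p$, the elements of the other chain below $p$ form an initial segment, and those above $p$ a final segment. These
are the out-neighbours and the in-neighbours of $p$ in the other chain, so the condition is equivalent to roundness. For the
converse, take as positive elements the given vertex and its out-neighbours, and as negative elements its in-neighbours.
\end{proof}

\begin{prp}\label{prp:chain}
Suppose that $W=2$. One can give signs $\e_i$ to the indices and divide $\cI$ into a sequence of \emph{pieces} of the
following kinds:
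\begin{enumerate}
\item[(a)] a \emph{letter}, which is a single corner;
\item[(b)] a signed poset, with its matrix, which contains both signs and whose elements are one-element arcs;
\item[(c)] a set $\{i,\mu,j,k\}$ as in Lemma \ref{lem:sub}, with $\e_i=\e_\mu=\e_j=-\e_k$.
\end{enumerate}
If the piece of $i$ precedes that of $j$, then $A_{i,j}=\e_i\e_j+A^1_{i,j}$. Here $A^1_{i,j}=-A^1_{j,i}=1$ when $i$
precedes $j$ in an arc, and all other entries of $A^1$ are zero. The positive corners, followed by the negative corners,
are in the order of the circle.
\end{prp}
\begin{proof}
If $i$ precedes $j$ in an arc, then $A_{i,j}\in\{0,2\}$ by Lemmas \ref{lem:round}(2) and \ref{lem:W}. So $A^0:=A^c-A^1$ has
entries $0,\pm1$, and its graph is that of $A^c$ with a new arrow $j\to i$ for each such pair with $A_{i,j}=0$. This graph
is round. Indeed, let $l$ lie between $j$ and $i$. If $l$ is outside the arc, it is adjacent to both, so that $j\to l\to i$
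by (A1) and roundness. If $l$ follows $j$ in the arc, then $j\to l$ by roundness, and $l\to i$ is a new arrow. The case
where $l$ precedes $i$ in the arc is symmetric.

The elements of an arc with more than one element are adjacent in $A^0$ to all other corners. We apply Lemma \ref{lem:poset}
to $A^0$ and to the first element of such an arc. The elements which are comparable to all others form a chain. The remaining
ones fall into the gaps of this chain, and each non-empty gap is a piece of kind (b). In Lemma \ref{lem:sub}, the corner $k$
is the only one which distinguishes $i$ from $j$, and it is not the smallest element. Hence $\e_i=\e_j=-\e_k$, and
$i\prec k\prec j$ are elements of the chain with nothing else between them. Together with the midpoint they form a piece of
kind (c). The other elements of the chain are the letters.
\end{proof}

\section{Lax equations and the Painlev\'e property}\label{sec:lax}

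In this section we prove the Painlev\'e property for the three types of irreducible systems, and we deduce the main theorem.
We start with the systems of rank two.

\begin{prp}\label{prp:rank2}
If $A$ is admissible, irreducible and of rank two, then \eqref{eq:LV} has the Painlev\'e property.
\end{prp}
\begin{proof}
Write $A_{k,l}=\det(p_k,p_l)$, with distinct $p_k\in\bbR^2$, and view the $m_{i,j}$ as linear forms on $\bbR^2$. Since $A$ is
connected and $\cI$ is not a linear module, we have $m_{i,j}\neq m_{j,k}$ for some $i,j,k$. These two forms are independent,
as both equal $-1$ at $p_j$, and they are integral on all $p_l$. So the $p_l$ generate a lattice. Let $X^p$ denote the
characters of the corresponding two-dimensional torus. The solution with initial condition $c$ stays on the curve
\begin{equation*}
  x_k=c_kX^{p_k}\;,\qquad \sum c_kX^{p_k}=\sum c_k\;,
\end{equation*}
which is smooth for generic $c$. It suffices to show that the vector field is holomorphic on its smooth compactification,
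because it is then complete.

At a point at infinity, the order of $x_k$ is $m(p_k)$ for some linear form $m\neq0$. If the minimum of the $m(p_k)$ is
negative, it is attained at two points $p_i,p_j$, because $H$ is constant. Then $A_{i,j}\neq0$ and $m$ is a positive multiple
of $m_{i,j}$. Choose a basis $X_1,X_2$ of characters on which $m_{i,j}$ takes the values $0$ and $1$. The curve has an equation
$F(X_1)+X_2G(X_1,X_2)=0$, with $G$ polynomial in $X_2$. For generic $c$ the non-zero roots of $F$ are simple, so $X_2$ is a
local coordinate and $m=m_{i,j}$. Thus in all cases the $x_k$, and hence the $\dot x_k/x_k$, have at most simple poles. Since
some $x_k$ has a zero or a pole, the vector field is holomorphic.
\end{proof}

For the other two types we use the factorization method of \cite{RS,SW}, in the following standard form.

\begin{lem}\label{lem:birk}
Let $\gamma(t,z)$ be an invertible matrix, holomorphic for $t\in\bbC$ and $z$ near a circle $|z|=\rho$, with $\gamma(0,z)=1$.
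Suppose that for small $t$ we have $\gamma=g_-g_+$ or $\gamma=g_+g_-$, where $g_+$ is holomorphic and invertible for
$|z|\leq\rho$, and $g_-$ for $\rho\leq|z|\leq\infty$, with $g_-(t,\infty)=1$. Then $g_\pm$ and their inverses extend to
meromorphic functions of $t\in\bbC$, with values in the Wiener algebra of the circle.
\end{lem}
\begin{proof}
By transposition we may assume that $\gamma=g_-g_+$. Then $g_-^{-1}$ and $g_+^{-1}$ solve the linear equations
$(g_-^{-1}\gamma)_{<0}=0$ and $(\gamma g_+^{-1})_{\geq0}=1$, where the subscripts refer to powers of $z$. These are Toeplitz
equations with invertible symbol, so their operators are Fredholm \cite{CG}. They are entire in $t$ and equal to the identity
at $t=0$. By the analytic Fredholm theorem their inverses are meromorphic. Finally, $g_+=g_-^{-1}\gamma$ and
$g_-=\gamma g_+^{-1}$.
\end{proof}

\begin{prp}\label{prp:round}
The system of a round graph, with all weights equal to $1$, has the Painlev\'e property.
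\end{prp}
\begin{proof}
Number the vertices along the circle and extend the $x_i$ periodically to $i\in\bbZ$. Write $i\lt j$ when $0<j-i<n$ and
$i\to j$. With $O_i=\sum_{i\lt k}x_k$ and $I_i=\sum_{k\lt i}x_k$, the system reads $\dot x_i=x_i(O_i-I_i)$. Let $\cL$ be the
periodic infinite matrix with $\cL_{i,j}=x_i$ if $j\geq i$ or $j\lt i$, and $\cL_{i,j}=0$ otherwise. Denote its strictly lower
triangular part by $\cL_<$. We claim that
\begin{equation*}
  [\cL_<,\cL]_{i,j}=\cL_{i,j}(I_i-O_j)\;.
\end{equation*}
Indeed, if $j\geq i$ or $j\lt i$, then by roundness $\cL_{k,j}=x_k$ whenever $k\lt i$, and $\cL_{i,k}=x_i$ whenever $j\lt k$.
In the other case both products equal $x_i\sum_{j\lt k\lt i}x_k$. We obtain the Lax equation
\begin{equation*}
  \dot\cL=[\operatorname{diag}(O_i)-\cL_<,\cL]\;.
\end{equation*}
Conjugation by a periodic diagonal matrix turns it into $\dot\cL=[\cL,\cL_<]$, without changing the diagonal entries $x_i$.

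We identify $\cL$ with the $n\times n$ matrix $\sum_s\cL_{i,j+sn}z^s$, which converges for $0<|z|<1$. Let $\dot g=g\cL_<$ and
$\dot h=(\cL-\cL_<)h$, with $g(0)=h(0)=1$. Then $\cL=g^{-1}\cL(0)g$ and $gh=e^{t\cL(0)}$. The matrix $g$ is holomorphic for
$z\neq0$, and its value $g_\infty$ at infinity is lower unipotent. The matrix $h$ is holomorphic for $|z|<1$, and upper
triangular at $z=0$. By Lemma \ref{lem:birk}, $gg_\infty^{-1}$ and $g_\infty h$ are meromorphic in $t$. The Gauss decomposition
of $g_\infty h$ at $z=0$ gives $g_\infty$ rationally. So $g$, $\cL$ and the $x_i$ are meromorphic.
\end{proof}

For the third type we need transfer matrices. We use the notation
\begin{equation*}
  \s=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad E_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
  E_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad V(f)=f\s+z^{-1}(E_++E_-)\;.
\end{equation*}
For a signed poset $G$, and for a piece $G=\{i,\mu,j,k\}$ of kind (c) with $\e_i=1$, we put respectively
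\begin{equation}\label{eq:T}
  T=\sum_{r\geq0}\;\sum_{i_1\prec\dots\prec i_r}z^rx_{i_1}\cdots x_{i_r}E_{\e_{i_1}}\cdots E_{\e_{i_r}}\;,\qquad
  T=\begin{pmatrix}1+z^2x_ix_k&z(x_i+x_\mu+x_j)\\zx_k&1+z^2x_jx_k\end{pmatrix}.
\end{equation}
When $\e_i=-1$ we conjugate the second matrix by $E_++E_-$.

\begin{lem}\label{lem:T}
Suppose that $f-f'=\sum_{j\in G}\e_jx_j$ and that $\dot x_i=x_i\bigl(\e_i(f+f')+\sum_{j\in G}A_{i,j}x_j\bigr)$ for $i\in G$.
Then $\dot T=V(f)T-TV(f')$.
\end{lem}
\begin{proof}
For kind (c), put $P=x_i+x_\mu+x_j$. The four entries of the equation are
\begin{gather*}
  (x_ix_k)^\cdot=x_ix_k(P-x_k)\;,\qquad \dot P=(f+f')P+x_k(x_j-x_i)\;,\\
  \dot x_k=-(f+f')x_k+x_k(x_i-x_j)\;,\qquad (x_jx_k)^\cdot=-x_jx_k(P-x_k)\;,
\end{gather*}
and they follow from $A_{i,\mu}=A_{\mu,j}=A_{j,k}=A_{k,i}=1$, $A_{i,j}=2$ and $A_{\mu,k}=0$.

For a signed poset, label the rows and columns by $+1,-1$. Only the chains $c=(i_1,\dots,i_r)$ with alternating signs contribute
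to $T$. Such a chain contributes its monomial $z^rx_c$ to the entry $(\tau_0,\tau_r)$, where $\e_{i_s}=\tau_{s-1}=-\tau_s$; the
empty chain is counted for both values of $\tau_0$. Given $j\in G$, let $a$ and $r-b$ be the numbers of elements of $c$ below and
above $j$. Since $c$ alternates, $b-a\leq1$, and $a=b$ means that $c\cup\{j\}$ is a longer chain. We have
$\sum_sA_{i_s,j}=\e_j(\tau_0-\tau_a-\tau_b+\tau_r)/2$, so that
\begin{equation*}
  \dot x_c=(\tau_0f-\tau_rf')\,x_c-\sum_{j:\,a=b}\tau_a\e_j\,x_{c\cup\{j\}}\;.
\end{equation*}
In the sum over $c$, a chain with two successive equal signs appears twice, with opposite coefficients. What remains of the last
term are the alternating chains obtained by adding a first element, with coefficient $1$, or a last element, with coefficient
$-1$. They add up to $z^{-1}[E_++E_-,T]$.
\end{proof}

We now construct the Lax equation for a matrix $A$ as in Proposition \ref{prp:chain}. Repeat the sequence of pieces infinitely
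often in both directions, reversing all signs from each period to the next. In the resulting \emph{word} the corners of either sign
run around the circle in order. We insert \emph{marks} in the word, with the same periodicity: a mark of sign $\e$ between any two
successive letters of sign $\e$ which belong to different arcs, and marks of both signs immediately before and after each piece of
kind (b) or (c). These pieces contain both signs and their corners form whole arcs, so they do not interrupt any arc. Hence the
letters of sign $\e$ between two successive marks of sign $\e$ form an arc, if there are any.

To a position in the word we attach five linear functions. The function $f$ is half the sum of the $\e_jx_j$ over the next period.
The functions $y_\e$ and $y'_\e$ are the sums of the $x_j$ over the letters of sign $\e$ which separate the position from the
previous, respectively the next, mark of sign $\e$. We indicate the positions to the left and to the right of a piece or a mark by
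the superscripts $l$ and $r$. By Proposition \ref{prp:chain}, the equation of a letter $x$ of sign $\e$ is
\begin{equation}\label{eq:letter}
  \dot x=x\bigl(\e(f^l+f^r)-y_\e^l+y_\e^{\prime\,r}\bigr)\;,
\end{equation}
and the equations of the other pieces are those of Lemma \ref{lem:T}, with $(f,f')=(f^l,f^r)$. Put
\begin{equation*}
  \eta=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad N=\begin{pmatrix}1&0\\2&-1\end{pmatrix},\quad
  Y=\begin{pmatrix}-y&y\\0&-y'\end{pmatrix},\quad u=\begin{pmatrix}1\\1\end{pmatrix},\quad e=(1,0)\;,
\end{equation*}
and $\pi=ue$. We work in $\bbC^2\otimes\bbC^2\otimes\bbC^2$. The matrices $\s,E_\pm$ and $T$ act on the first factor. The objects
$\eta,N,Y,u,e,\pi$ act on the second factor when they carry the subscript $+$, and on the third when they carry the subscript $-$;
the matrix $Y_\e$ is formed with $y_\e$ and $y'_\e$. To each position we attach
\begin{equation*}
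  U=f\s+Y_++Y_-+z^{-1}(E_-N_++E_+N_-)\;.
\end{equation*}
To a letter $x$ of sign $\e$ we attach $L=1+zxE_\e\eta_\e$, to a mark of sign $\e$ we attach $L=\pi_\e$, and to a piece of kind (b)
or (c) we attach $L=T\pi_+\pi_-$.

\begin{lem}\label{lem:zc}
In all three cases $\dot L=U^lL-LU^r$.
\end{lem}
\begin{proof}
For a positive letter, let $S=\bigl(\begin{smallmatrix}1&-1\\0&-1\end{smallmatrix}\bigr)$. Then $U^l-U^r=x(\s+S_+)$. Since
$N\eta=1-S$ and $\eta N=1+S$, we have $[E_-N_++E_+N_-,E_+\eta_+]=-\s-S_+$. So the terms of degree zero in $z$ cancel. Since
$Y\eta=-y\eta$ and $\eta Y=-y'\eta$, the terms of degree one give \eqref{eq:letter}. Negative letters are treated symmetrically.

We have $Nu=u$ and $eN=e$. At a mark of sign $\e$ we also have $Y_\e^lu_\e=0$ and $e_\e Y_\e^r=0$, because $y'_\e=0$ on the left and
$y_\e=0$ on the right. This proves the equation for the marks. For the remaining pieces $Y_\pm=0$ on both sides, and the equation is
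that of Lemma \ref{lem:T}.
\end{proof}

At a positive mark the proof gives $U^lu_+=u_+\hat U$ and $e_+U^r=\hat Ue_+$, where
\begin{equation*}
  \hat U=f\s+Y+z^{-1}\Lambda\;,\qquad\Lambda=E_-+E_+N\;,
\end{equation*}
acts on the product $\bbC^4$ of the first and third factors. A shift by one period conjugates $U$ by the involution $J$ which acts as
$E_++E_-$ on the first factor and exchanges the other two. Let $\Pi$ be the product of the matrices $L$ over the period which follows
the mark. It ends with $\pi_-$, so $\Pi J=\Pi J\pi_+$. Hence the $4\times4$ matrix $\cM=e_+\Pi Ju_+$, which is polynomial in $z$,
satisfies the Lax equation
\begin{equation}\label{eq:lax}
  \dot\cM=[\hat U,\cM]\;,\qquad\hbox{with}\quad\cM|_{z=0}=(E_++E_-)\otimes\pi\;.
\end{equation}
The negative marks are the shifts of the positive ones and need no separate discussion.

\begin{lem}\label{lem:psi}
Let $\dot\Psi=\hat U\Psi$ with $\Psi(0,z)=1$. For $z$ on a small circle, $\Psi$ is the product of a scalar function of $t$ alone and
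of a matrix which is meromorphic in $t\in\bbC$.
\end{lem}
\begin{proof}
At $z=0$ the eigenvalues $\pm1$ of $\cM$ are simple, and $\Lambda$ acts on the corresponding eigenvectors as $\pm1$. Continue such an
eigenvector to an eigenvector $\varphi(t,z)$, holomorphic near $(0,0)$. By \eqref{eq:lax}, $\hat U\varphi-\dot\varphi=\chi\varphi$,
where $\chi\mp z^{-1}$ is holomorphic. Rescaling $\varphi$, we get solutions of $\dot\psi=\hat U\psi$ of the form
\begin{equation}\label{eq:baker}
  e^{\kappa t/z}\varphi(t,z)\;,\qquad\varphi\hbox{ holomorphic and non-zero at }(0,0)\;,
\end{equation}
with $\kappa=\pm1$. The same argument, applied to $\cM^T$, gives such solutions for $\dot\psi=-\hat U^T\psi$.

The other two eigenvalues of $\Lambda$ are $\pm\ii$, and we reach them by a duality. Conjugation by $\operatorname{diag}(1,\ii)$ on the
first factor turns $\hat U(\ii z)$ into $f\s+Y+z^{-1}(E_--E_+N)$. Conjugation by $E_+-E_-$ sends a $2\times2$ matrix $X$ to
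$\operatorname{tr}X-X^T$. Applying it on both factors, we find a constant matrix $C$ such that
\begin{equation*}
  C\,\hat U(\ii z)\,C^{-1}=\operatorname{tr}Y-\hat U(z)^T\;.
\end{equation*}
So the two solutions of the transposed equation give solutions \eqref{eq:baker} with $\kappa=\pm\ii$.

At $z=0$ the four vectors $\varphi$ are eigenvectors of $\Lambda$ for its four eigenvalues, so they are the columns of an invertible
matrix $\Phi(t,z)$. With $D=\operatorname{diag}(1,-1,\ii,-\ii)$ and $\Psi_\infty=\Psi(t,\infty)$,
\begin{equation*}
  \Phi(0,z)\,e^{tD/z}\,\Phi(0,z)^{-1}=\bigl(\Phi(0,z)\Phi(t,z)^{-1}\Psi_\infty\bigr)\bigl(\Psi_\infty^{-1}\Psi\bigr)\;.
\end{equation*}
Since $\Psi$ is entire in $z^{-1}$, Lemma \ref{lem:birk} shows that $g_-=\Psi_\infty^{-1}\Psi$ is meromorphic in $t$. Hence so is
$z\dot g_-g_-^{-1}=\Psi_\infty^{-1}\Lambda\Psi_\infty$. Up to a scalar function of $t$, the matrix $\Psi_\infty$ is
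$\operatorname{diag}(d,1)\otimes B$, with $B=\bigl(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\bigr)$. Then
$\Psi_\infty^{-1}\Lambda\Psi_\infty=dE_-+d^{-1}E_+B^{-1}NB$, and the second row of $B^{-1}NB$ is $(2a,2b-1)$. So $d,a,b$ are
meromorphic.
\end{proof}

\begin{prp}\label{prp:W2}
If $A$ is as in Proposition \ref{prp:chain}, then \eqref{eq:LV} has the Painlev\'e property.
\end{prp}
\begin{proof}
For a segment of the word, consider the $2\times2$ matrix $R=e_+e_-\bigl(\prod L\bigr)u_+u_-$. It is polynomial in $z$ and equal to $1$
at $z=0$. If the segment lies between two marks, of signs $\e$ and $\e'$, then by Lemma \ref{lem:zc} the matrix
$\hat R=e_\e\bigl(\prod L\bigr)u_{\e'}$ satisfies $\hat R(t)=\Psi\hat R(0)\Psi'^{-1}$, where $\Psi$ and $\Psi'$ belong to the two marks.
By Lemma \ref{lem:psi}, the coefficients of $R$ are meromorphic up to a common scalar factor. Since the constant term is $1$, they are
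meromorphic.

For a piece of kind (c) we have $R=T$, and \eqref{eq:T} gives its four variables rationally. Consider next the letters between two
successive marks. Two neighbouring letters of equal sign would form a module of $A^c$. Four successive letters $a,b,a',b'$ of alternating
signs are distinct corners, since there are at least four corners, and they would form the cell $(b,b';a,a')$, with $w=2$. By Lemma
\ref{lem:corners} there are thus at most three letters $x_1,x_2,x_3$, and their signs alternate. The coefficients of $R$ include
$x_1+x_3$, $x_2$ and $x_1x_2$, where absent letters count as zero. So all letters are meromorphic.

Finally, let $G$ be a piece of kind (b), put $(f,f')=(f^l,f^r)$, and let $R$ belong to the segment from $G$ to its next occurrence. For
some $d$ it lies in the space $\cR_d$ of matrices $1+\sum_{s=1}^dR_sz^s$, with $R_s$ diagonal for even $s$ and antidiagonal for odd $s$.
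We have
\begin{equation*}
  \dot R=V(f')R-RV(-f)\;,\qquad f-f'=\sum_{j\in G}\e_jx_j\;,\qquad f+f'=(R_1)_{1,2}-(R_1)_{2,1}\;.
\end{equation*}
Together with the equations of $G$, this defines a polynomial vector field on $\bbC^G\times\cR_d$.

We compare it with the system of the signed poset which consists of $G$, followed by $d$ successive pairs of incomparable elements, with
variables $a_s$ (positive) and $b_s$ (negative). By Lemma \ref{lem:T}, the formula
\begin{equation}\label{eq:links}
  R=\prod_{s=1}^d\begin{pmatrix}1&za_s\\zb_s&1\end{pmatrix}
\end{equation}
maps the solutions of this system to solutions of our vector field. They are meromorphic by Lemma \ref{lem:poset} and Proposition
\ref{prp:round}. The generic fibre of the map \eqref{eq:links} is finite: when the $a_sb_s$ are distinct and non-zero, the last factor is
determined by the choice of a root $z_0$ of $\det R$ and by the kernel of $R(z_0)$, and one continues by induction. As $\dim\cR_d=2d$, the
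image contains a non-empty open set. By Lemma \ref{lem:ext} all solutions of the vector field are meromorphic, and in particular the
variables of $G$ are.
\end{proof}

\begin{teo}\label{thm:main}
For a real skew-symmetric matrix $A$ of any size, the following are equivalent:
\begin{enumerate}
\item[(i)] every solution of \eqref{eq:LV} extends to a meromorphic function on $\bbC$;
\item[(ii)] no solution of \eqref{eq:LV} is multivalued;
\item[(iii)] every subsystem with at most four species has the Painlev\'e property;
\item[(iv)] $A$ satisfies {\rm(A1)--(A4)}.
\end{enumerate}
\end{teo}
\begin{proof}
Clearly (i) implies (ii) and (iii). By Proposition \ref{prp:nec}, (ii) implies (iv). So does (iii): the linear relations between rows in
(A1) and (A3) have coefficients which are determined by the three indices involved, so they can be checked one column at a time.

We prove that (iv) implies (i) by induction on $n$, the case $n=1$ being trivial. If the graph is not connected, the system is a product of
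subsystems. If $A$ has a linear module or a cell, we apply Proposition \ref{prp:red}. Otherwise $A$ is irreducible. If its rank is two, we
apply Proposition \ref{prp:rank2}. If not, then by Lemmas \ref{lem:W} and \ref{lem:sub} a multiple of $A$ is the matrix of a round graph or
is as in Proposition \ref{prp:chain}, and we apply Proposition \ref{prp:round} or Proposition \ref{prp:W2}.
\end{proof}

\begin{rem}
The number four in (iii) is optimal. A matrix of size four with all weights equal to $1$ which violates (A4) has only admissible proper
submatrices.
\end{rem}

\begin{rem}
Complex matrices give essentially nothing new. The proof of \eqref{eq:tri} remains valid for them. Let $A$ be connected, without clones and
without multivalued solutions. If $\cI$ is a linear module, the solutions are quotients of exponential sums, or limits of these. Suppose that
it is not. By \eqref{eq:tri}, the non-zero entries of three indices have rational ratios unless their rows are collinear. Given a line through
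the rows of two adjacent indices, some index off the line is adjacent to one of its points, hence to all but at most one, so the ratios are
rational in the collinear case too. Thus $A$ is a multiple of a real matrix.
\end{rem}

\section{Relation with the Bogoyavlenskij-Itoh systems}\label{sec:BI}

We close with two remarks on the Bogoyavlenskij-Itoh system, whose graph on $n=2k+1$ vertices has the arrows $i\to i+1,\dots,i+k$. The first
is that it has a large family of weighted versions.

\begin{prp}
Cut the cycle of indices into intervals with at most $k+1$ elements each, and double the entries $A_{i,j}$ for which $i$ and $j$ belong to the
same interval. The resulting system has the Painlev\'e property.
\end{prp}
\begin{proof}
The graph is a round tournament, so (A1) and (A4) hold. Each interval is a transitive tournament. So a cyclic triangle has at most one arrow of
weight $2$, which gives (A2). Moreover, if $l$ lies between the ends of an arrow $i\to j$, then $i$ and $j$ belong to the same interval exactly
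when $i,l,j$ do. Hence $A_{i,j}=\min(A_{i,l},A_{l,j})$, which gives (A3).
\end{proof}

The second remark concerns the deformations of \cite{EKV}. They contain constant terms, but they are images of a homogeneous system of our
classification, namely the one which appears in \eqref{eq:links}. Take the signed poset which consists of $2k+1$ successive incomparable pairs
$(a_s,b_s)$, and put $a_{s+2k+1}=b_s$ and $b_{s+2k+1}=a_s$. Its equations are
\begin{equation*}
  \dot a_s=a_s(f_{s-1}+f_s)\;,\qquad\dot b_s=-b_s(f_{s-1}+f_s)\;,\qquad 2f_s=\sum_{r=s+1}^{s+2k+1}(a_r-b_r)\;,
\end{equation*}
so the products $\beta_s=a_sb_s$ are constant. Let $g_s=-(a_s+a_{s+1})$ for odd $s$ and $g_s=-(b_s+b_{s+1})$ for even $s$. Then
$g_{s+2k+1}=g_s$, and for odd $s$ we find $\dot g_s=g_s(2f_s+a_s-a_{s+1})+\beta_s-\beta_{s+1}$. Consequently, for all $s$,
\begin{equation*}
  \dot g_s=g_s(g_{s+1}-g_{s+2}+\dots-g_{s+2k})+\beta_s-\beta_{s+1}\;.
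\end{equation*}
This is the deformed Bogoyavlenskij-Itoh system, written in the variables of \cite{VS}. The factors in \eqref{eq:links} are thus a modified form
of the links of the dressing chain, and the pieces of Proposition \ref{prp:chain} generalize these links.

\end{document}
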